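\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bx}{\mathbin{\square}}

\title{Two tracks suffice for complete Gray codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how many tracks are needed to store a Hamiltonian cycle of the hypercube~$Q_n$, where two coordinates may share a track if their bit sequences are cyclic shifts of each other. One track is known to be impossible for $n\geq 3$. The best previous construction, due to Gregor, Merino, and M\"utze, uses one track for each $1$ in the binary expansion of~$n$, so up to about $\log_2 n$ tracks. We show that two tracks suffice for every $n\geq 33$, which determines the optimum for all but sixteen small values of~$n$. Moreover, one of the two tracks can carry all but $O(\log n)$ coordinates. To prove this, we split the hypercube into layers and traverse them by zigzag paths whose timing is dictated by a single walk around a linear code. This produces shifts between coordinates that are not induced by any automorphism.
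\end{abstract}

\section{Introduction}

Hamiltonian cycles of the hypercube $Q_n$, also called complete cyclic Gray codes, are a classical tool for measuring angles~\cite{Mutze,Savage}. The $2^n$ words are written around a disc, each coordinate occupies a circular track, and one head per track reads the current word. If the bit sequence of one coordinate is a cyclic shift of that of another, then the two can be read from the same track by heads placed at different angles. This leads to the following parameter.

\begin{definition}
Let $(x(t))_{t\in\Z_{2^n}}$ be a Hamiltonian cycle of $Q_n$. Two coordinates $i$ and $j$ \emph{share a track} if there is some $d$ with $x_j(t)=x_i(t+d)$ for all $t$. The classes of this equivalence relation are the \emph{tracks} of the cycle, and the members of a class are its \emph{heads}. We write $\tau(n)$ for the minimum number of tracks of a Hamiltonian cycle of $Q_n$.
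\end{definition}

Hiltgen, Paterson, and Brandestini~\cite{HPB} showed that the length of a cycle in $Q_n$ with a single track is divisible by $2n$. Such a cycle can therefore only be Hamiltonian if $n$ is a power of two, and Schwartz and Etzion~\cite{SE} excluded this case for $n>2$. Thus
\begin{equation}\label{eq:lower}
\tau(n)\geq 2\qquad\text{for all } n\geq 3.
\end{equation}
In the other direction, Gregor, Merino, and M\"utze~\cite{GMM} proved that $\tau(n)\leq t$ whenever $n$ is a sum of $t\geq2$ powers of two. This gives $\tau(n)=O(\log n)$, which to our knowledge is the best general bound so far. It leaves open whether $\tau(n)$ is bounded at all.

The codes in~\cite{GMM} come from rotational symmetry. A Hamiltonian cycle $(x(t))$ of a graph on $M$ vertices is \emph{$s$-symmetric} if $s$ divides $M$ and $x(t)\mapsto x(t+M/s)$ is an automorphism. The largest $s$ for which such a cycle exists is the \emph{Hamilton compression} of the graph. In $Q_n$, the automorphism permutes the coordinates, and in the construction of~\cite{GMM} each cycle of this permutation yields one track. However, the order $s$ divides $2^n$, so the lengths of these cycles are powers of two. Their number is therefore at least the number of ones in the binary expansion of $n$. Any improvement requires shifts between coordinates that do not come from a rotation of the Hamiltonian cycle.

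\paragraph*{Our results}

We construct such shifts and show that the lower bound~\eqref{eq:lower} is attained.

\begin{theorem}\label{thm:main}
For every $n\geq 33$, we have $\tau(n)=2$. Moreover, there is a Hamiltonian cycle of $Q_n$ with two tracks that is $2^{\lceil\log_2 n\rceil}$-symmetric.
\end{theorem}

The Hamilton compression of $Q_n$ equals $2^{\lceil\log_2 n\rceil}$ for $n\geq3$~\cite{GMM}, so our cycles are optimal in both respects. Together with~\cite{GMM}, Theorem~\ref{thm:main} gives $\tau(n)\leq 5$ for all $n$, and it determines $\tau(n)$ except for the sixteen values $n<32$ with at least three ones in their binary expansion. We do not settle these values.

We deduce Theorem~\ref{thm:main} from a statement that allows us to choose how the heads are distributed.

\begin{theorem}\label{thm:general}
Let $m\geq 32$ be a power of two, and let $1\leq k\leq 2^{m/4-1}$ be an integer that is not divisible by $2m$. Then $Q_{k+m}$ has a $2m$-symmetric Hamiltonian cycle in which the first $k$ coordinates share a track and the last $m$ coordinates share a track.
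\end{theorem}

The divisibility condition is necessary for cycles of the type we construct (Proposition~\ref{prop:necessary}). Since $k$ may be exponential in $m$, we also obtain complete codes that are very close to having a single track.

\begin{corollary}\label{cor:log}
For every $n\geq 33$, there is a Hamiltonian cycle of $Q_n$ with two tracks, one of which has at most $16\log_2 n+16$ heads.
\end{corollary}

Our construction resembles an idea of Balig\'acs, Brenner, Lutz, and Volk~\cite{BBLV}. They consider graphs with a \emph{layer structure}, which in particular contain a spanning product $K\bx P_\ell$, and traverse them by zigzag cycles. The lengths of the segments are tuned so that a shift along the cycle carries one layer onto another. In their setting, this shift is an automorphism, and they use it to restrict the structure of $K$. We use a shift to build cycles, and we only ask it to match the \emph{projections} of the layers to certain coordinates.

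More precisely, we find a transversal $F$ for a cyclic group of automorphisms of $Q_m$ such that $Q_k\bx Q_m[F]$ has a layer structure (Section~\ref{sec:orbits}). We traverse the layers one after another by zigzag paths of equal length. In each layer, the first $k$ coordinates display a different window of one and the same walk in a larger hypercube (Section~\ref{sec:zigzag}). The window advances by one position from layer to layer, and this puts the $k$ coordinates on a common track (Section~\ref{sec:tracks}).

\paragraph*{Related work}

Most research on tracks concerns cycles with a single track and as many words as possible. Etzion and Paterson~\cite{EP} constructed such cycles from necklaces and self-dual sequences, reaching the length $2^n-2n$ when $n\geq 8$ is a power of two. This is optimal by~\cite{SE}. Recently, Dzoba~\cite{Dzoba} studied optimal single-track codes for prime $n$, and Shi and Dai~\cite{ShiDai} constructed codes with $2^{n}-4$ words when $n$ is twice an odd prime. By~\eqref{eq:lower}, all these codes necessarily omit words. For larger alphabets the situation differs: Etzion~\cite{Etzion} found complete single-track codes of length $p^t$ over $\F_p$ for $p\in\{3,5\}$. We refer to~\cite{Mutze} for further background.

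Our proof borrows three known techniques. The twisted rotation in Section~\ref{sec:orbits} and the recursive treatment of its orbits go back to~\cite{EP,GMM}. We need a transversal with a particular product structure, so we give a full construction. Moving many parallel strands through a product by perfect matchings resembles the streams of Goddyn and Gvozdjak~\cite{GG}. Finally, we merge the strands by the cycle-joining method familiar from de~Bruijn sequences~\cite{Fredricksen}.

\section{Hamiltonian paths with a prescribed projection}\label{sec:zigzag}

In this section, we construct a walk in a large hypercube such that many of its projections extend to Hamiltonian paths of a layered graph. The walk will later be written on the first track.

\subsection{Preliminaries}

We write $G\bx H$ for the Cartesian product of two graphs. The path $P_h$ has vertices $0,\dots,h-1$, the cycle $C_L$ has vertex set $\Z_L$, and $K_2$ has vertex set $\F_2$. A product of two paths has a Hamiltonian path starting at any given corner. If both factors have even order, it also has a Hamiltonian cycle, and this cycle contains both edges at every corner.

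For a finite set $I$, let $Q_I$ be the hypercube on $\F_2^I$. We denote the Hamming weight of a vector $x$ by $|x|$, its restriction to $I$ by $x|_I$, and the unit vector of coordinate $\gamma$ by $e_\gamma$. The coordinates of $\F_2^N$ are numbered $0,\dots,N-1$. A set $I$ of coordinates is an \emph{information set} of a subspace $U\leq\F_2^N$ if $x\mapsto x|_I$ is a bijection from $U$ to $\F_2^I$. In this case, restriction to $I$ is also a bijection on every coset of $U$.

\subsection{The zigzag theorem}

The point of the following result is that the sequence $\xi$ does not depend on $I$.

\begin{theorem}\label{thm:zigzag}
Let $U\leq\F_2^N$ have a basis $g_1,\dots,g_k$, at least one member of which is non-zero in coordinate $N-1$. Let $h\geq2$, let $L\geq\sum_{j=1}^k(|g_j|+2)$ be even, and set $D:=2^{k+1}hL$. Then there is a sequence $\xi(0),\dots,\xi(D-1)$ in $\F_2^N$ with $\xi(0)=0$ and $\xi(D-1)=e_{N-1}$ such that the following holds. For every information set $I$ of $U$ and every $r\in\F_2$, the graph
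\[
Q_I\bx K_2\bx P_h\bx C_L
\]
has a Hamiltonian path $(v_0,\dots,v_{D-1})$ in which
\begin{enumerate}
\item the first component of $v_\varphi$ is $\xi(\varphi)|_I$ for all $\varphi$,
\item the other components of $v_0$ are $(r,0,0)$,
\item the other components of $v_{D-1}$ are $(r,0,0)$ if $N-1\in I$, and $(r+1,0,0)$ otherwise.
\end{enumerate}
\end{theorem}

We think of the vertices of $P_h$ as lanes on a circular road $C_L$. In lane $0$, the basis vectors are added to the current word one bit at a time, while in the other lanes the word stays fixed. Lanes may only be changed when no addition is in progress. We now make this precise.

\begin{definition}[States and switches]\label{def:states}
Go through the positions $0,\dots,L-1$ in order. For $j=1,\dots,k$ in turn, declare the next two positions to be \emph{junctions}, and label the following $|g_j|$ positions with the coordinates in the support of $g_j$. All remaining positions are junctions as well. Let $u_p$ be the sum of the vectors $e_\gamma$ over all labels $\gamma$ at positions smaller than $p$.

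A \emph{state} is a triple $(x,i,p)$ with $i\in\{0,\dots,h-1\}$ and $p\in\Z_L$, where $x\in U+u_p$ if $i=0$ and $x\in U$ otherwise. A \emph{switch} is a pair of states $\{(x,i,p),(x,i+1,p)\}$, where $p$ is a junction and $i\equiv p\pmod 2$.
\end{definition}

We have $u_0,u_L\in U$, so it is consistent to read $p$ modulo $L$. We also have $u_p\in U$ at every junction $p$. There are $2^khL=D/2$ states, and distinct switches are disjoint.

Given a set of switches, which we call \emph{active}, we define the \emph{successor} of a state $(x,i,p)$ to be
\begin{itemize}
\item $(x+e_\gamma,0,p+1)$ if $i=0$ and $p$ has the label $\gamma$,
\item $(x,i',p+1)$ if $\{(x,i,p),(x,i',p)\}$ is an active switch,
\item $(x,i,p+1)$ in all other cases.
\end{itemize}
This maps the states at position $p$ bijectively to those at position $p+1$, so it is a permutation of the states. The proof of Theorem~\ref{thm:zigzag} consists of two steps, and the first is to make this permutation cyclic.

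\begin{lemma}\label{lem:onecycle}
The active switches can be chosen such that the successor map has a single cycle.
\end{lemma}

\begin{proof}
Choose them such that the number of cycles is minimal. Activating or deactivating a switch exchanges the successors of its two states. If these states were on different cycles, this would merge the two cycles. Hence, for every switch $\{(x,i,p),(x,i+1,p)\}$, the four states
\[
(x,i,p),\quad(x,i+1,p),\quad(x,i,p+1),\quad(x,i+1,p+1)
\]
lie on a common cycle. In particular, at a junction $p$, every state $(x,i,p)$ lies on the same cycle as $(x,i,p+1)$.

Let $p$ and $p+1$ be the two junctions preceding the labels of $g_j$, and let $x\in U$. Any two neighboring lanes are joined by a switch at one of these junctions. Therefore, the states $(x,i,p')$ with $0\leq i<h$ and $p'\in\{p,p+1,p+2\}$ all lie on one cycle, which we call $Z(x,j)$. Reading $j$ modulo $k$, we follow lane $1$ and lane $0$ to the next such pair of junctions and obtain
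\[
Z(x,j)=Z(x,j+1)\qquad\text{and}\qquad Z(x,j)=Z(x+g_j,j+1).
\]
Thus $Z(x,j)$ does not depend on $j$, and it does not change when a basis vector is added to $x$. So all the cycles $Z(x,j)$ coincide. Every cycle contains a state at position $0$, and hence there is no other cycle.
\end{proof}

Fix such a choice, and list the states in cyclic order as $(x_t,i_t,p_t)$ for $t\in\Z_{D/2}$. In the second step, we turn this list into a Hamiltonian cycle that alternates between an edge in the direction of $C_L$ and an edge inside a copy of $Q_I\bx K_2\bx P_h$. The factor $K_2$ supplies a step whenever neither the lane nor the restriction to $I$ changes.

\begin{lemma}\label{lem:lift}
Let $I$ be an information set of $U$, and let $\varepsilon\in\F_2$. Set
\[
w_t:=x_t|_I,\qquad r_t:=(\varepsilon+|w_t|+i_t+p_t)\bmod 2,
\]
and define $A_t:=(w_t,r_t,i_t,p_t-1)$ and $B_t:=(w_t,r_t,i_t,p_t)$. Then $(A_0,B_0,A_1,B_1,\dots)$ is a Hamiltonian cycle of $Q_I\bx K_2\bx P_h\bx C_L$.
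\end{lemma}

\begin{proof}
Since $L$ is even, $r_t$ is well defined. Define the parity of a vertex $(w,r,i,p)$ as $|w|+r+i+p$ modulo $2$. For fixed $i$ and $p$, the first components of the states $(x,i,p)$ form a coset of $U$, so their restrictions to $I$ take every value in $\F_2^I$ once. Hence the vertices $B_t$ are distinct, and they are precisely the vertices of parity $\varepsilon$. The vertices $A_t$ arise from them by one step along $C_L$, so they are precisely the vertices of the other parity.

Clearly, $A_t$ is adjacent to $B_t$. The vertices $B_t$ and $A_{t+1}$ have the same last component and different parities. By the definition of the successor, the pairs $(w_t,i_t)$ and $(w_{t+1},i_{t+1})$ are equal or adjacent in $Q_I\bx P_h$. In the first case we get $r_{t+1}\neq r_t$, and in the second case $r_{t+1}=r_t$. Either way, $B_t$ is adjacent to $A_{t+1}$.
\end{proof}

It remains to cut this cycle open at the right place.

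\begin{proof}[Proof of Theorem~\ref{thm:zigzag}]
Some position has the label $N-1$. We can therefore number the states such that the step from the last state to the first one adds $e_{N-1}$ in lane $0$. Define
\[
\xi(\varphi):=x_{\lfloor\varphi/2\rfloor}+x_0\qquad\text{for }0\leq\varphi<D.
\]
Then $\xi(0)=0$ and $\xi(D-1)=e_{N-1}$.

Given $I$ and $r$, apply Lemma~\ref{lem:lift} with $\varepsilon$ chosen such that $r_0=r$, and consider the Hamiltonian path $(A_0,B_0,\dots,A_{D/2-1},B_{D/2-1})$. Its two ends lie in lane $0$ and have the same component in $C_L$. They are adjacent, and their first components differ if and only if $N-1\in I$. So their components in $K_2$ agree if and only if $N-1\in I$. We now translate $Q_I$ by $x_0|_I$ and rotate $C_L$ such that the two ends are at position $0$. The resulting path has all three properties.
\end{proof}

\section{Orbits of the twisted rotation}\label{sec:orbits}

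We turn to the $m$ coordinates of the second track. Throughout this section, $m$ is a power of two. The \emph{twisted rotation} is the automorphism
\[
\rho(y_1,\dots,y_m):=(y_2,\dots,y_m,y_1+1)
\]
of $Q_m$, and we use the same symbol in every dimension. The map $\rho^m$ complements all bits, so $\rho$ has order $2m$. Every non-trivial subgroup of $\langle\rho\rangle$ contains $\rho^m$, and hence all orbits have size $2m$. A \emph{transversal} is a set containing exactly one vertex of each orbit. Note that $0$ is adjacent to $\rho0$.

We need a transversal that consists of layers to which Theorem~\ref{thm:zigzag} applies.

\begin{theorem}\label{thm:transversal}
Let $m\geq32$ be a power of two, and set $\ell:=2^{m/4-1}$, $L:=2\ell^2$, and $h:=2^{m/4}/m$. Then there is a transversal $F$ such that $Q_m[F]$ has a spanning subgraph isomorphic to
\[
K_2\bx P_h\bx C_L\bx P_\ell .
\]
The isomorphism can be chosen such that the vertex labeled $(1,0,0,\ell-1)$ is adjacent in $Q_m$ to the image under $\rho$ of the vertex labeled $(0,0,0,0)$.
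\end{theorem}

We identify $Q_{2m}$ with $Q_m\bx Q_m$ by writing $y=(u,v)$, where $u$ consists of the bits of $y$ in odd positions and $v$ of those in even positions. Then
\begin{equation}\label{eq:interleave}
\rho(u,v)=(v,\rho u).
\end{equation}
This allows us to double the dimension of a transversal.

\begin{lemma}\label{lem:double}
Let $F$ be a transversal in $Q_m$, and let $\Delta\subseteq\Z_{2m}$ contain exactly one of $\delta$ and $1-\delta$ for every $\delta\in\Z_{2m}$. Set $Y:=\bigcup_{\delta\in\Delta}\rho^\delta F$. Then $|Y|=2^{m-1}$, and $F\times Y$ is a transversal in $Q_{2m}$.
\end{lemma}

\begin{proof}
We have $|\Delta|=m$, so $|Y|=m|F|=2^{m-1}$. Every vertex of $Q_{2m}$ has a unique representation $(\rho^iu,\rho^jv)$ with $u,v\in F$ and $i,j\in\Z_{2m}$. By~\eqref{eq:interleave}, applying $\rho$ changes the difference $\delta=j-i$ to $1-\delta$, while applying $\rho^2$ increases both $i$ and $j$ by one. Hence every orbit contains a vertex with $j-i\in\Delta$ and $i=0$, that is, a vertex of $F\times Y$. Finally, $|F\times Y|=2^{2m}/(4m)$ is the number of orbits.
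\end{proof}

We define sets $F_m,Y_m$ and a neighbor $\eta_m$ of $0$ recursively for $m\geq 4$. Start with
\[
\eta_4:=0010,\qquad F_4:=\{0000,0010\},\qquad Y_4:=F_4\cup\rho^2F_4\cup\rho^4F_4\cup\rho^6F_4.
\]
The orbit of $0000$ consists of the words $0^i1^{4-i}$ and $1^i0^{4-i}$, so $F_4$ is a transversal. Then set
\[
\eta_{2m}:=(\eta_m,0),\qquad F_{2m}:=F_m\times Y_m,\qquad Y_{2m}:=\bigcup_{\delta=-(2m-1)}^{0}\rho^\delta F_{2m}.
\]
By Lemma~\ref{lem:double}, every $F_m$ is a transversal and $|Y_m|=2^{m-1}$. Also, $F_m\subseteq Y_m$.

\begin{lemma}\label{lem:structure}
For every power of two $m\geq4$, the following statements hold.
\begin{enumerate}
\item The graph $Q_m[F_m]$ has a spanning subgraph isomorphic to $K_2\bx P_{2^m/(4m)}$, in which $0$ has the label $(0,0)$ and $\eta_m$ has the label $(1,0)$.
\item The graph $Q_m[Y_m]$ has a Hamiltonian cycle containing the edge $\{0,\eta_m\}$.
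\end{enumerate}
\end{lemma}

\begin{proof}
For $m=4$, the first statement is clear, and the cycle for the second one is
\[
(0000,\ 0010,\ 0011,\ 1011,\ 1111,\ 1101,\ 1100,\ 0100).
\]
Assume that both statements hold for $m$, and write $\eta:=\eta_m$. Then $Q_m[Y_m]$ has a Hamiltonian path $R$ that starts with $0,\eta$. The graph $Q_{2m}[F_{2m}]$ contains $K_2\bx P_{2^m/(4m)}\bx R$ as a spanning subgraph. Replacing the product of the last two factors by a Hamiltonian path that starts at the corner $(0,0)$ proves the first statement for $2m$.

For the second statement, traverse the ladder in $Q_m[F_m]$ rung by rung. This gives a Hamiltonian path $R'$ that also starts with $0,\eta$. Both $R'$ and $R$ have even order. Hence $R'\bx R$ has a Hamiltonian cycle $Z$, which contains the two corner edges
\[
E_1:=\{(0,0),(\eta,0)\}\qquad\text{and}\qquad E_2:=\{(0,0),(0,\eta)\}.
\]
By~\eqref{eq:interleave}, we have $\rho E_2=\{(0,\rho0),(\eta,\rho0)\}$. So $E_1$ and $\rho E_2$ are opposite edges of a $4$-cycle.

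The cycles $\rho^\delta Z$ with $-(2m-1)\leq\delta\leq0$ partition $Y_{2m}$. For each $\delta=-(2m-1),\dots,-1$, delete $\rho^\delta E_1$ and $\rho^{\delta+1}E_2$, and insert the other two edges of their $4$-cycle. This joins $\rho^\delta Z$ to $\rho^{\delta+1}Z$, and no edge is deleted twice. The result is a Hamiltonian cycle of $Q_{2m}[Y_{2m}]$ that still contains $E_1=\{0,\eta_{2m}\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transversal}]
Take $F:=F_m=(F_{m/4}\times Y_{m/4})\times Y_{m/2}$, and write $\eta:=\eta_{m/4}$. By Lemma~\ref{lem:structure}, the set $F_{m/4}$ is spanned by $K_2\bx P_h$, the set $Y_{m/4}$ by a path $P_\ell$ from $\eta$ to $0$, and the set $Y_{m/2}$ by a cycle $C_L$. Up to the order of the factors, this is the desired product.

Consider the vertices $z:=(0,\eta)$ and $z':=(\eta,0)$ of $F_{m/2}$. The vertex $\rho z=(\eta,\rho0)$ is adjacent to~$z'$. Since $F_{m/2}\subseteq Y_{m/2}$, we can number $C_L$ such that $z'$ is its vertex $0$. Then $(z,z')$ has the label $(0,0,0,0)$ and $(z',z')$ has the label $(1,0,0,\ell-1)$. Finally, $\rho(z,z')=(z',\rho z)$ is adjacent to $(z',z')$.
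\end{proof}

\section{Gray codes with two tracks}\label{sec:tracks}

We now combine the two previous sections. Let $m$ and $k$ be as in Theorem~\ref{thm:general}, and let $F$, $\ell$, $L$, and $h$ be as in Theorem~\ref{thm:transversal}. In particular, $k\leq\ell$ and $h\geq 8$. Write $k=ac$, where $a$ is odd and $c$ is a power of two. As $k$ is not divisible by $2m$, the number $c$ divides $m$.

\subsection{The first track}

Set $N:=c\ell$ and
\[
J:=\{j+i\ell : 0\leq j<a,\ 0\leq i<c\}.
\]
The $k$ elements of $J$ will be the positions of the heads, and we identify $Q_k$ with $Q_J$. For $\sigma\in\Z$, let $I_\sigma:=\{(j+\sigma)\bmod N: j\in J\}$. This is the set of all coordinates whose residue modulo $\ell$ is one of $\sigma,\dots,\sigma+a-1$.

We first need a subspace for which all these windows are information sets. We obtain it from a standard property of cyclic codes, which we prove along the way.

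\begin{lemma}\label{lem:code}
There is a subspace $U\leq\F_2^N$ with a basis of $k$ vectors of weight at most $\ell$ such that $I_\sigma$ is an information set of $U$ for every $\sigma$.
\end{lemma}

\begin{proof}
Identify $\F_2^\ell$ with the polynomials over $\F_2$ of degree less than $\ell$, and let $U_0$ consist of the multiples of $(1+X)^{\ell-a}$ among them. This subspace has dimension $a$. Since $\ell$ is a power of two, $(1+X)^{\ell-a}$ divides $X^\ell+1$, so $U_0$ is closed under cyclic shifts. A non-zero element of $U_0$ has degree at least $\ell-a$, and hence it does not vanish on the last $a$ coordinates. These coordinates therefore form an information set, and so do any $a$ cyclically consecutive coordinates.

Split the coordinates of $\F_2^N$ into $c$ consecutive blocks of length $\ell$, and let $U$ be the direct sum of one copy of $U_0$ in each block. Then $U$ has a basis of $ac=k$ vectors, each supported in one block. The set $I_\sigma$ meets every block in $a$ cyclically consecutive coordinates, so it is an information set.
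\end{proof}

Coordinate $N-1$ lies in one of these information sets, so some basis vector is non-zero there. Moreover, $k(\ell+2)\leq2\ell^2=L$. Thus Theorem~\ref{thm:zigzag} applies to $U$, $h$, and $L$, and it provides a sequence $\xi$ of length $D=2^{k+1}hL$.

We write the $N$ coordinate sequences of $\xi$ one after another, then their complements, and so on. That is, we define $T\colon\Z\to\F_2$ by
\[
T(\kappa D+\varphi):=\xi_{\kappa\bmod N}(\varphi)+\lfloor\kappa/N\rfloor\qquad\text{for }\kappa\in\Z\text{ and }0\leq\varphi<D.
\]
The word read by the heads at time $t$ is
\begin{equation}\label{eq:heads}
w(t):=\bigl(T(t+jD)\bigr)_{j\in J}\in\F_2^J.
\end{equation}

\begin{lemma}\label{lem:track}
The sequence $w$ has the following properties.
\begin{enumerate}
\item For every $\sigma\in\Z$, there is an isomorphism $\beta_\sigma\colon Q_{I_\sigma}\to Q_J$ with $w(\sigma D+\varphi)=\beta_\sigma(\xi(\varphi)|_{I_\sigma})$ for all $0\leq\varphi<D$.
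\item For every $\sigma\in\Z$, we have $w(\sigma D-1)=w(\sigma D)$.
\item There is an automorphism $\alpha$ of $Q_J$ with $\alpha^{2m}=\mathrm{id}$ and $w(t+\ell D)=\alpha w(t)$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first property holds with $\beta_\sigma(x)_j:=x_{(j+\sigma)\bmod N}+\lfloor(j+\sigma)/N\rfloor$.

For the second, it suffices to show that $T(\kappa D-1)=T(\kappa D)$ for all $\kappa$. Since $\xi(0)=0$, we have $T(\kappa D)=\lfloor\kappa/N\rfloor$. Since $\xi(D-1)=e_{N-1}$, we have $T(\kappa D-1)=\lfloor(\kappa-1)/N\rfloor+1$ if $N$ divides $\kappa$, and $T(\kappa D-1)=\lfloor(\kappa-1)/N\rfloor$ otherwise. In both cases, this equals $\lfloor\kappa/N\rfloor$.

For the third, note that $T(t+ND)=T(t)+1$. Hence $w(t+\ell D)=\alpha w(t)$, where
\[
(\alpha w)_j:=\begin{cases}w_{j+\ell}&\text{if }j+\ell<N,\\ w_{j+\ell-N}+1&\text{otherwise.}\end{cases}
\]
The map $\alpha^c$ complements all bits. Since $c$ divides $m$, we obtain $\alpha^{2m}=\mathrm{id}$.
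\end{proof}

\subsection{Proof of the main results}

We can now assemble the Hamiltonian cycle.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Label the vertices of $F$ as in Theorem~\ref{thm:transversal}. For $0\leq\sigma<\ell$, let \emph{layer $\sigma$} consist of all vertices $(w,y)\in\F_2^J\times F$ for which the last component of the label of $y$ is $\sigma$. Each layer is spanned by a copy of $Q_J\bx K_2\bx P_h\bx C_L$.

Define $r_0,\dots,r_\ell\in\F_2$ by $r_0:=0$ and
\[
r_{\sigma+1}:=\begin{cases}r_\sigma&\text{if }N-1\in I_\sigma,\\ r_\sigma+1&\text{otherwise.}\end{cases}
\]
The first case occurs precisely for $\sigma\in\{\ell-a,\dots,\ell-1\}$. Since $\ell$ is even and $a$ is odd, we get $r_\ell=1$.

For each $\sigma$, take the Hamiltonian path from Theorem~\ref{thm:zigzag} for $I_\sigma$ and $r_\sigma$, and apply $\beta_\sigma$ to its first components. By Lemma~\ref{lem:track}(1), this gives a Hamiltonian path of layer $\sigma$ of the form
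\[
\bigl(w(t),y(t)\bigr),\qquad\sigma D\leq t<(\sigma+1)D,
\]
whose second component runs from the label $(r_\sigma,0,0,\sigma)$ to the label $(r_{\sigma+1},0,0,\sigma)$. This defines $y(t)$ for $0\leq t<\ell D$. We extend the definition to all integers by
\begin{equation}\label{eq:second}
y(t+\ell D):=\rho y(t),
\end{equation}
and set $x(t):=(w(t),y(t))$. By Lemma~\ref{lem:track}(3), the automorphism $f:=(\alpha,\rho)$ of $Q_J\bx Q_m=Q_{k+m}$ satisfies $x(t+\ell D)=f(x(t))$ for all $t$, and $f^{2m}=\mathrm{id}$.

We first check that $x(t-1)$ and $x(t)$ are adjacent for all $t$. By the symmetry $f$, it suffices to consider $1\leq t\leq\ell D$. If $t$ is not a multiple of $D$, the two vertices are consecutive on the path of one layer. Otherwise $t=\sigma D$, and $w(t-1)=w(t)$ by Lemma~\ref{lem:track}(2). For $\sigma<\ell$, the vertices $y(t-1)$ and $y(t)$ have the labels $(r_\sigma,0,0,\sigma-1)$ and $(r_\sigma,0,0,\sigma)$, so they are adjacent. For $\sigma=\ell$, the vertex $y(t-1)$ has the label $(1,0,0,\ell-1)$, and $y(t)=\rho y(0)$, where $y(0)$ has the label $(0,0,0,0)$. These vertices are adjacent by Theorem~\ref{thm:transversal}.

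Next, the vertices $x(t)$ with $0\leq t<\ell D$ cover $\F_2^J\times F$ exactly once. Applying $f^s$ shows that those with $s\ell D\leq t<(s+1)\ell D$ cover $\F_2^J\times\rho^sF$ exactly once. The sets $\rho^sF$ with $0\leq s<2m$ partition $Q_m$, and $x(t+2m\ell D)=x(t)$. Therefore, $x$ is a Hamiltonian cycle of $Q_{k+m}$, and it is $2m$-symmetric.

Finally, the first $k$ coordinates are shifts of $T$ by~\eqref{eq:heads}. By~\eqref{eq:second}, we have $y_{i+1}(t)=y_i(t+\ell D)$ for $1\leq i<m$, so the last $m$ coordinates share a track as well.
\end{proof}

The other two results follow by choosing $m$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m$ be the power of two with $m<n\leq2m$, and set $k:=n-m$. Then $m\geq32$ and $1\leq k\leq m\leq2^{m/4-1}$. Theorem~\ref{thm:general} yields a $2m$-symmetric Hamiltonian cycle with at most two tracks, and $2m=2^{\lceil\log_2n\rceil}$. By~\eqref{eq:lower}, two tracks are necessary.
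\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
Let $m\geq32$ be the smallest power of two with $n\leq2^{m/4-1}$. If $n\leq128$, then $m=32$. Otherwise, minimality gives $2^{m/8-1}<n$. In both cases, $m<n$ and $m\leq8\log_2n+8$. If $n-m$ is not divisible by $2m$, we apply Theorem~\ref{thm:general} with $m$ heads on the second track. Otherwise, $n-2m$ is a positive odd multiple of $m$, and we apply it with $2m$ heads on the second track.
\end{proof}

We close this section by showing that the divisibility condition in Theorem~\ref{thm:general} cannot be dropped as long as the second track satisfies~\eqref{eq:second}.

\begin{proposition}\label{prop:necessary}
Let $m\geq2$ be a power of two, let $k\geq1$, and set $d:=2^{k+m}/(2m)$. Let $(w(t),y(t))$ be a Hamiltonian cycle of $Q_k\bx Q_m$ in which the first $k$ coordinates share a track and $y(t+d)=\rho y(t)$ for all $t$. Then $k$ is not divisible by $2m$.
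\end{proposition}

\begin{proof}
The map $\rho$ changes the parity of the weight, so an odd number of the first $d$ steps change $y$. Since $d$ is even, the number $\nu$ of these steps that change $w$ is odd as well. The set of steps that change $y$ is invariant under a shift by $d$. Hence $w$ changes $2m\nu$ times along the whole cycle. On the other hand, each of the first $k$ coordinates changes the same even number of times. So $2k$ divides $2m\nu$, and as $\nu$ is odd, $2m$ does not divide $k$.
\end{proof}

\section{Conclusion and future work}

We showed that a complete cyclic Gray code of length $n\geq33$ can be stored on two tracks, which is optimal (Theorem~\ref{thm:main}). One track can carry all but logarithmically many heads (Corollary~\ref{cor:log}). The main tool was a walk around a linear code whose restrictions to all information sets extend to zigzag Hamiltonian paths (Theorem~\ref{thm:zigzag}).

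Taking~\cite{GMM} into account, the value of $\tau(n)$ remains open only for
\[
n\in\{7,11,13,14,15,19,21,22,23,25,26,27,28,29,30,31\}.
\]
For these lengths, our transversal is too small to accommodate all four factors in Theorem~\ref{thm:transversal}. We expect that they are no exceptions.

\begin{conjecture}
We have $\tau(n)=2$ for every $n\geq3$.
\end{conjecture}

Beyond these cases, the following problems seem worth pursuing:
\begin{itemize}
\item decide whether the number of heads on the second track can be bounded by a constant,
\item determine the minimum number of tracks of complete Gray codes over larger alphabets,
\item find two-track codes for which the position of a given word can be computed efficiently.
\end{itemize}

\end{document}
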